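\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{hyp}{Hypothesis}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tf}{\widetilde f}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\bf A contraction argument for quasi-periodically forced\\
strongly dissipative systems}
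\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation $\e\ddot x+\dot x+\e\,g(x)=\e f(\om t)$, with $f$ and $g$
analytic, near a zero of odd order $n$ of $g-f_0$, where $f_0$ is the average of $f$.
Corsi, Feola and Gentile used tree expansions to construct, for small $\e$ and under a
weak non-resonance condition, an analytic quasi-periodic solution with frequency
vector $\om$. We obtain their theorem from a single contraction, which works for every
odd $n$ and every analytic $f$. The Green function of the problem is a probability
density with a long tail, so the nonlinear term needs to contract only on average.
We also make precise the condition under which the solution is smooth at $\e=0$, and we
show that its mere existence requires no arithmetic condition.
\end{abstract}

\section{Introduction}\label{sec:1}

This note is concerned with the scalar equation
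\begin{equation}\label{eq:ode}
\e\ddot x+\dot x+\e\,g(x)=\e\,f(\om t),
\end{equation}
where $g:\R\to\R$ and $f:\T^d\to\R$ are real analytic, $\om\in\R^d$, and $\e$ is a small
real parameter of either sign. When $\e>0$ it models a forced oscillator with large
damping $1/\e$. One looks for \emph{response solutions}, that is, quasi-periodic
solutions with frequency vector $\om$. As usual, after lowering $d$ if necessary, we
suppose that $\om\cdot\nu\ne0$ for all $\nu\in\Z^d\setminus\{0\}$.

We write $w_\nu$ for the Fourier coefficients of a function $w$ on $\T^d$ and $\av{w}$
for its average, and we set $|\nu|:=|\nu_1|+\dots+|\nu_d|$. Let $\xi_0>0$ be such that
$f$ belongs to the algebra $\cH_0$ of periodic functions holomorphic for
$\max_j|\Im\psi_j|<\xi_0$. Fix any $\xi\in(0,\xi_0)$ and call $\Sigma_\xi$ the closed
strip of width $\xi$. Let $\cH$ be the Banach algebra of periodic functions continuous
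on $\Sigma_\xi$ and holomorphic inside, with the supremum norm $\|\cdot\|$.

We say that a set $\Lambda\subset\Z^d$ is \emph{non-resonant} if
\begin{equation}\label{eq:nr}
\inf\big\{\ee^{\sigma|\nu|}\,|\om\cdot\nu| : \nu\in\Lambda\setminus\{0\}\big\}>0
\qquad\text{for every }\sigma>0 .
\end{equation}
Put $S:=\{0\}\cup\{\nu: f_\nu\neq0\}$. The assumptions of Corsi, Feola and Gentile
\cite{CFG} are the following.

\begin{hyp}\label{hyp:1}
The set $S$ is non-resonant.
\end{hyp}

\begin{hyp}\label{hyp:2}
The function $g-f_0$ has a zero $c_0\in\R$ of odd order $n$. Thus
$g(c_0+x)=f_0+\sum_{p\ge n}a_px^p$ for small $x$, with $a:=a_n\neq0$.
\end{hyp}

In \cite{CFG} the first one is written as $2^{-k}\log\beta_k\to0$, with
$\beta_k:=\min\{|\om\cdot\nu|:\nu\in S,\ 0<|\nu|\le2^k\}$. One passes from one form to
the other by rounding $|\nu|$ up to a power of $2$. To discuss regularity at the single
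point $\e=0$ we also need the modes generated by the nonlinearity.

\begin{hyp}\label{hyp:3}
For each $j\ge1$ the $j$-fold sum $S_j:=S+\dots+S$ is non-resonant.
\end{hyp}

No uniformity in $j$ is required. Hence Hypothesis \ref{hyp:3} holds for every $\om$
when $f$ is a trigonometric polynomial, and for every $f$ when $\Z^d$ is non-resonant
(for instance when $\om$ is a Bryuno vector). Section \ref{sec:2} contains the proof of
the following statement.

\begin{theorem}\label{thm:1}
Under Hypotheses \ref{hyp:1} and \ref{hyp:2} there is $\e_0>0$ such that, for
$|\e|\le\e_0$, equation \eqref{eq:ode} has a real solution $x(t)=c_0+u(\om t,\e)$ with
$u(\cdot,\e)\in\cH$ and $\|u(\cdot,\e)\|=O(\e)$. The map $\e\mapsto u(\cdot,\e)\in\cH$
is analytic for $\e\ne0$. Under Hypothesis \ref{hyp:3} it is $C^\infty$ on the whole
interval $[-\e_0,\e_0]$.
\end{theorem}

This is the main result of \cite{CFG}, stated there as Theorem 1 for $n=1$ and as
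Theorem 4 for $n\ge3$, with one necessary correction. In \cite{CFG} smoothness in $\e$
is asserted under Hypotheses \ref{hyp:1} and \ref{hyp:2} alone. At $\e=0$ this is false
if Hypothesis \ref{hyp:1} is read literally: Appendix \ref{app:a} gives counterexamples
with $n=1$ and with $n=3$. In fact, when $f$ is not a trigonometric polynomial, the
non-resonance bound is applied in \cite{CFG} to all $\nu\ne0$ (see Remark B.1 there).
With that reading Hypothesis \ref{hyp:3} is automatic.

For $n=1$, proofs by contraction were given by Calleja, Celletti and de la Llave
\cite{CCL} and by Wang and de la Llave \cite{WL}, and existence is known without
arithmetic conditions \cite{GV1,WL}. These proofs rely on $g'(c_0)\ne0$. For $n\ge3$ the
proofs we know of all go through tree expansions: those of Gentile \cite{G1,G2} for
Bryuno vectors, that of \cite{CFG}, and that of Gentile and Vaia \cite{GV2} for $d=2$.
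The closest fixed point results for degenerate zeros are due to Cheng, de la Llave and
Wang \cite{CLW}. They treat $\dot x=x^l+\dots+\e f$ and a second order analogue when the
average of the forcing moves the solution away from the degenerate point, and also the
first order equation with zero average under a weak Diophantine condition.

Our proof has no trees, no counting of small divisors and no separate bifurcation
equation. It does not distinguish $n=1$ from $n\ge3$, or polynomial from analytic
forcing. Its one real estimate is the elementary inequality \eqref{eq:key}. The
ingredients taken from earlier work are listed in Remark \ref{rmk:credit}.

It was asked in \cite{CFG} whether the condition on $\om$ can be dropped altogether. For
$n\ge3$ this was done in \cite{GV2} when $d=2$ and $\e$ lies in a set which may have
infinitely many holes; the holes and the case $d>2$ were left open there. A real version
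of our argument gives existence in all cases. It is presented in Section \ref{sec:3} and
is not needed for Theorem \ref{thm:1}.

\begin{theorem}\label{thm:2}
Under Hypothesis \ref{hyp:2} alone there are $r,\e_0>0$ such that, for $0<|\e|<\e_0$,
there is exactly one continuous function $u(\cdot,\e):\T^d\to[-r,r]$ for which
$c_0+u(\om t,\e)$ solves \eqref{eq:ode}. It is real analytic in $(\psi,\e)$ and tends to
$0$ uniformly as $\e\to0$.
\end{theorem}

\section{Proof of Theorem \ref{thm:1}}\label{sec:2}

If $f$ is constant we take $u=0$, so let $\tf:=f-f_0\not\equiv0$. Denote by
$\pa w(\psi):=\frac{\dd}{\dd t}w(\psi+\om t)|_{t=0}$ the derivative along the flow. The
function $x(t)=c_0+\e\,y(\om t)$ solves \eqref{eq:ode} provided that
\begin{equation}\label{eq:E}
E_\e(y):=\e\,\pa^2y+\pa y+\e^nh(y,\e)-\tf=0,\qquad
h(y,\e):=\sum_{p\ge n}a_p\,\e^{p-n}y^p .
\end{equation}
For bounded $y$ and small $\e$ the function $h$ is holomorphic, with $h=ay^n+O(\e)$ and
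$\pa_yh=nay^{n-1}+O(\e)$. As a first approximation we take
\[
y_0(\psi):=\zeta+\sum_{\nu\ne0}\frac{f_\nu}{\ii\,\om\cdot\nu}\,\ee^{\ii\nu\cdot\psi},
\qquad\text{with $\zeta\in\R$ such that }\av{y_0^n}=0 .
\]
Hypothesis \ref{hyp:1} gives $y_0\in\cH_0$, and $\zeta$ exists because $\av{y_0^n}$ is a
real polynomial of odd degree in $\zeta$. Set
\begin{equation}\label{eq:const}
q:=na\,y_0^{n-1},\qquad b:=\av{q},\qquad m:=\frac{\|q\|^2}{b},\qquad
\kappa:=\frac{b^2}{4\|q\|^2}\in\big(0,\tfrac14\big].
\end{equation}
Here $b$ is real and non-zero, since $n-1$ is even and $y_0$ is real and non-constant on
$\T^d$.

For $\la\in\C$ with $\mu:=\Re\la\ne0$ and for $w$ continuous on $\Sigma_\xi$ (or on
$\T^d$) define
\begin{equation}\label{eq:A}
A_\la w(\psi):=\la\int_0^{\pm\infty}\ee^{-\la t}\,w(\psi-\om t)\,\dd t ,
\end{equation}
where the sign is that of $\mu$. The operator $A_\la$ is bounded on $\cH$, commutes with
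translations and depends holomorphically on $\la$. Note that $A_\mu$ is an average with
respect to a probability density.

\begin{lemma}\label{lem:A}
\emph{(i)} $(\pa+\la)A_\la w=\la w$.
\emph{(ii)} $|A_\la w|\le|\la/\mu|\,A_\mu|w|$ pointwise.
\emph{(iii)} If $w\in\cH_0$ and $\la\to0$ with $\la/\mu$ bounded, then
$\|A_\la w-\av{w}\|\to0$.
\end{lemma}

\begin{proof}
For (i), differentiate
$A_\la w(\psi+\om s)=\la\,\ee^{-\la s}\int_{-s}^{\pm\infty}\ee^{-\la t}w(\psi-\om t)\,\dd t$
in $s$. For (ii), take absolute values in \eqref{eq:A}. Finally, $A_\la$ multiplies
$w_\nu$ by $\la/(\la+\ii\,\om\cdot\nu)$. This factor is bounded by $|\la/\mu|$, equals
$1$ for $\nu=0$ and tends to $0$ for $\nu\neq0$. Since
$\sum_\nu|w_\nu|\,\ee^{\xi|\nu|}<\infty$, dominated convergence gives (iii).
\end{proof}

From now on $\e$ varies in the complex domain
\[
\Omega:=\{\e\in\C : |\Im\e|<(\Re\e)^2,\ |\e|<2\e_0\},
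\]
and limits are taken as $\e\to0$ in $\Omega$. Put
\[
\la:=m\,\e^n,\qquad \la':=\e^{-1}-\la,\qquad m_\e:=m\,(1-\e\la),\qquad K:=A_{\la'}A_\la .
\]
Then $m_\e\to m$. Both $\la/\Re\la$ and $\la'/\Re\la'$ tend to $1$, so $A_\la$ and
$A_{\la'}$ have norm $1+o(1)$. Since
\begin{equation}\label{eq:fact}
\e\,(\pa+\la)(\pa+\la')=\e\,\pa^2+\pa+\e\la\la'
\end{equation}
and $\e\la\la'=m_\e\e^n$, Lemma \ref{lem:A}(i) gives
$(\e\pa^2+\pa+m_\e\e^n)Kw=m_\e\e^nw$. Therefore every fixed point of
\[
T_\e y:=K\Big(y-\frac{h(y,\e)}{m_\e}+\frac{\tf}{m_\e\e^n}\Big)
\]
solves \eqref{eq:E}. Moreover, as $K$ commutes with $\pa$ on $\cH_0$,
\begin{equation}\label{eq:res}
T_\e y-y=-\frac{K E_\e(y)}{m_\e\e^n}\qquad\text{for }y\in\cH_0 .
\end{equation}

\begin{lemma}\label{lem:T}
There are $r,\e_0>0$ such that, for all $\e\in\Omega$, the map $T_\e$ sends the ball
$B:=\{y\in\cH:\|y-y_0\|\le r\}$ into itself with Lipschitz constant at most $1-\kappa$.
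\end{lemma}

\begin{proof}
The inequality $|z|\le(1+|z|^2)/2$ gives, on $\Sigma_\xi$,
\begin{equation}\label{eq:key}
\Big|1-\frac qm\Big|\le1-\frac{\Re q}{m}+\frac{\|q\|^2}{2m^2}
=1-\frac{\Re q}{m}+2\kappa .
\end{equation}
Apply the average $A_\mu$, with $\mu=\Re\la$. By Lemma \ref{lem:A}(iii) we have
$A_\mu q/m\to b/m=4\kappa$ uniformly, and hence
\begin{equation}\label{eq:mean}
A_\mu|1-q/m|\le1-2\kappa+o(1)\qquad\text{uniformly on }\Sigma_\xi .
\end{equation}
Fix $r$ so small that $\|nay^{n-1}-q\|\le\kappa|m|/2$ for $y\in B$. For $y,z\in B$ we have
$T_\e y-T_\e z=A_{\la'}A_\la\big(\rho\,(y-z)\big)$, where
\[
\rho:=1-\frac1{m_\e}\int_0^1\pa_yh\big(z+s(y-z),\e\big)\,\dd s
\quad\text{satisfies}\quad
|\rho|\le\Big|1-\frac qm\Big|+\frac\kappa2+o(1)
\]
uniformly in $y,z$. By Lemma \ref{lem:A}(ii) and \eqref{eq:mean},
\[
\|T_\e y-T_\e z\|\le(1+o(1))\,\big\|A_\mu|\rho|\big\|\,\|y-z\|
\le\big(1-\tfrac32\kappa+o(1)\big)\|y-z\| ,
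\]
which is the Lipschitz bound for $\e_0$ small.

Next, $\pa y_0=\tf$ yields $E_\e(y_0)=\e\,\pa\tf+a\,\e^ny_0^n+O(\e^{n+1})$. By Lemma
\ref{lem:A},
\[
A_\la\pa\tf=\la\,(\tf-A_\la\tf)=O(\e^n),\qquad A_\la(y_0^n)\to\av{y_0^n}=0 .
\]
So $A_\la E_\e(y_0)=o(\e^n)$, and \eqref{eq:res} shows that $\|T_\e y_0-y_0\|\to0$. As
soon as this is at most $\kappa r$, we get $T_\e B\subset B$.
\end{proof}

Let $y(\e)\in B$ be the fixed point of $T_\e$. It is the limit, uniform on $\Omega$, of
the iterates $T_\e^ky_0$. These are holomorphic in $\e$, and real when $\e$ and $\psi$
are real, so the same is true of $y(\e)$. Thus $u(\cdot,\e):=\e\,y(\e)$, with
$u(\cdot,0):=0$, has all the properties claimed under Hypotheses \ref{hyp:1} and
\ref{hyp:2}. Only smoothness at $\e=0$ is left.

\begin{lemma}\label{lem:formal}
Under Hypothesis \ref{hyp:3} there are $y_1,y_2,\ldots\in\cH_0$ such that, for every $N$,
the polynomial $Y_N:=\sum_{k=0}^N\e^ky_k$ satisfies $\|E_\e(Y_N)\|=O(\e^{N+1})$.
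\end{lemma}

\begin{proof}
The functions in $\cH_0$ whose Fourier support lies in some $S_j$ form an algebra $\cP$,
which contains $y_0$ and the constants and is stable under $\pa$. By Hypothesis
\ref{hyp:3}, each element of $\cP$ with zero average is $\pa w$ for some $w\in\cP$.
Expand formally $h(\sum_k\e^ky_k,\e)=\sum_k\e^kh_k$, with $h_k:=0$ for $k<0$. Then
$h_0=ay_0^n$ has zero average, and for $k\ge1$ the difference $h_k-q\,y_k$ is a
polynomial in $y_0,\dots,y_{k-1}$. Equation \eqref{eq:E} holds to order $0$, and to
order $k\ge1$ it reads
\[
\pa y_k=-\pa^2y_{k-1}-h_{k-n}.
\]
Suppose that $y_0,\dots,y_{k-1}\in\cP$ have been found, with $\av{h_j}=0$ for $j<k$. The
right hand side lies in $\cP$ and has zero average, so it determines $y_k\in\cP$ up to an
additive constant. Since $\av{q}\neq0$, the constant can be chosen so that $\av{h_k}=0$.
This defines all the $y_k$. The map $\e\mapsto E_\e(Y_N)\in\cH$ is holomorphic near $0$,
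and its Taylor coefficients vanish up to order $N$ by construction.
\end{proof}

For small $\e\in\Omega$ we have $Y_N\in B$. Lemma \ref{lem:T}, identity \eqref{eq:res}
and Lemma \ref{lem:formal} then give
\[
\|y(\e)-Y_N\|\le\kappa^{-1}\|T_\e Y_N-Y_N\|=O(\e^{N+1-n}).
\]
If $\e\neq0$ is real and small, $\Omega$ contains the disk of centre $\e$ and radius
$\e^2/2$, so Cauchy's estimate yields $\|\pa_\e^j(y(\e)-Y_N)\|=O(\e^{N+1-n-2j})$. Taking
$N=n+2j$, we find that $\pa_\e^jy(\e)\to j!\,y_j$ as $\e\to0$ from either side, for every
$j\ge0$. Hence $y$, extended by $y(0):=y_0$, is $C^\infty$ on $[-\e_0,\e_0]$, and so is
$u$. This proves Theorem \ref{thm:1}.

\begin{rmk}\label{rmk:idea}
For $n\ge3$ the function $q$ has zeros, because $y_0$ changes sign. So $\|1-q/m\|\ge1$
whatever $m$ is, and no contraction results from estimating $K$ and the nonlinearity
separately. However $A_\la$ averages over times of order $|\e|^{-n}$, and therefore only
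the mean of $|1-q/m|$ matters. This is less than $1$ when $m/b$ is large. The choice
made in \cite{CFG} corresponds to $m=b$ to leading order, and the oscillating part $q-b$
is then controlled by counting small divisors in trees.
\end{rmk}

\begin{rmk}\label{rmk:credit}
The approximation $y_0$, the choice of $\zeta$ and the observation that $b\neq0$ come
from \cite{G2,CFG}. Contracting around a truncated formal solution, with $\e$ in a complex
domain, is the scheme used in \cite{CCL} for $n=1$. The exponential means \eqref{eq:A}
are a classical tool of Bogoliubov's averaging method \cite{BM,H}. Adding a large
multiple of the unknown to both sides, and inverting by a positive Green function, is
standard in the method of upper and lower solutions.
\end{rmk}

\section{Proof of Theorem \ref{thm:2}}\label{sec:3}

In this section $\e\ne0$ is real and $\|\cdot\|$ is the norm of $C(\T^d,\R)$. Let
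$G(x):=g(c_0+x)-f_0$. Since $n$ is odd, there is $r>0$ such that $0<G'(x)/a\le2$ for
$0<|x|\le r$. We now take
\[
\la:=4a\e,\qquad\la':=\e^{-1}-\la,\qquad M:=\la\la',\qquad K:=A_{\la'}A_\la,\qquad
\phi(x):=x-G(x)/M .
\]
The operator $K$ has norm $1$. For small $\e$ we have $3\le M/a\le5$, so that
$0<\phi'(x)<1$ for $0<|x|\le r$; also $\phi(0)=0$. By \eqref{eq:fact}, a continuous $u$
gives a solution $c_0+u(\om t)$ of \eqref{eq:ode} if and only if
\begin{equation}\label{eq:U}
u=U_\e u:=K\big(\phi(u)+\tf/M\big).
\end{equation}
For the ``only if'' part, note that $(u-U_\e u)(\om t)$ is then a bounded linear
combination of $\ee^{-\la t}$ and $\ee^{-\la't}$, hence zero, and that $\{\om t\}$ is
dense in $\T^d$.

The function $\gamma(s):=\min\{|G(s)|,|G(-s)|\}/(5|a|)$ is positive and increasing on
$(0,r]$, and
\begin{equation}\label{eq:ball}
\|u\|\le s\le r\quad\Longrightarrow\quad\|U_\e u\|\le s-\gamma(s)+\|K\tf\|/(3|a|).
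\end{equation}
By Lemma \ref{lem:A}(iii), $\|K\tf\|\to0$. So, for small $\e$, $U_\e$ maps the closed
ball of radius $r$ into its interior. On this ball $\|U_\e u-U_\e w\|\le\chi(\|u-w\|)$,
where
\[
\chi(t):=\max\{|\phi(x)-\phi(x')| : x,x'\in[-r,r],\ |x-x'|\le t\}
\]
is continuous and, by compactness, satisfies $\chi(t)<t$ for $t>0$. A self-map of a
complete metric space which satisfies such an inequality, with $\chi$ continuous and
$\chi(t)<t$ for $t>0$, has a unique fixed point \cite{BW}. This gives the existence and
uniqueness of $u=u(\cdot,\e)$. Taking $s=\|u\|$ in \eqref{eq:ball} we get
$\gamma(\|u\|)\to0$, that is, $\|u\|\to0$.

To prove analyticity we use the translation as a parameter, a known device (see e.g.\
\cite{An}). If $f$ is constant, then $u=0$ for all $\e$. Otherwise $u\not\equiv0$, so
$0<\phi'(u)\le1$ on $\T^d$ and $\phi'(u)<1$ on a non-empty open set. Every half-orbit of
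the flow meets this set, and therefore the continuous function $A_\la(\phi'(u))$ is less
than $1$ everywhere. It follows that the derivative $w\mapsto K(\phi'(u)\,w)$ of $U_\e$
at $u$ has norm less than $1$. Now replace $\tf$ by $\tf(\cdot+\theta)$ in \eqref{eq:U}.
The resulting equation is analytic in $(u,\theta,\e)$. By the analytic implicit function
theorem, near $\theta=0$ and any given $\e$ it has a solution in the ball which is
analytic in $(\theta,\e)$. By uniqueness this solution is $u(\cdot+\theta,\e)$.
Evaluating it at an arbitrary point $\psi$ completes the proof.

\section{Comments}\label{sec:4}

The two arithmetic assumptions play a limited role. Hypothesis \ref{hyp:1} serves only
to define $y_0$, and Hypothesis \ref{hyp:3} only to define $y_1,y_2,\ldots$ The
contraction uses no lower bound on $|\om\cdot\nu|$. So an analytic solution of size
$O(\e)$ exists whenever the first order of perturbation theory is defined in $\cH_0$, and
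it is smooth at $\e=0$ whenever all the orders are. This confirms the point of view put
forward in \cite[Section 4]{CFG}.

Theorem \ref{thm:2} gives neither the bound $O(\e)$ nor a strip of analyticity
independent of $\e$. Such a strip is obtained in \cite{GV2} for the values of $\e$ allowed
there. We do not know whether, for $n\ge3$, it exists for all $\om$ and all small $\e$.

\appendix

\section{Hypothesis \ref{hyp:1} does not imply smoothness at $\e=0$}\label{app:a}

Failure of differentiability at $\e=0$ in the absence of any arithmetic condition was
observed in \cite{WL}. In the following example Hypothesis \ref{hyp:1} holds, and the
resonances are produced by the nonlinearity.

Let $Q_1:=2$, $Q_{j+1}:=2^{Q_j^2}$, $\alpha:=\sum_j1/Q_j$ and $\om:=(1,\alpha)$. The
integer $P_j:=Q_j\sum_{i\le j}1/Q_i$ is odd and smaller than $Q_j$. The vectors
$\nu^{(j)}:=(P_j,-Q_j)$ satisfy
\[
0<|\om\cdot\nu^{(j)}|\le2Q_j\,2^{-Q_j^2};
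\]
in particular $\alpha$ is irrational. Take
\[
g(x):=\delta x+x^3,\quad\delta\in\{0,1\},\qquad f:=\pa v,\qquad
v(\psi):=\sum_{k\in\Z\text{ odd}}\ee^{-|k|}\big(\ee^{\ii k\psi_1}+\ee^{\ii k\psi_2}\big).
\]
Hypothesis \ref{hyp:1} holds because $S$ lies on the coordinate axes. Hypothesis
\ref{hyp:2} holds with $c_0=0$, and with $n=1$ if $\delta=1$ and $n=3$ if $\delta=0$.

Suppose that $u(\om t,\e)$ solves \eqref{eq:ode}, that $u(\cdot,0)=0$, and that
$\e\mapsto u(\cdot,\e)\in C(\T^2)$ is of class $C^4$ near $0$. With $s=\om\cdot\nu$, the
Fourier coefficients satisfy
\[
(\ii s-\e s^2+\delta\e)\,u_\nu+\e\,(u^3)_\nu=\e f_\nu .
\]
To first order this gives $u=\e\,(v+\zeta)+O(\e^2)$ for some constant $\zeta$. Let
$\nu=\nu^{(j)}$. Then $f_\nu=v_\nu=0$, as $\nu$ is off the axes, and $(v^2)_\nu=0$, as
$\nu_1+\nu_2$ is odd. Hence
\[
u_\nu=-\e^4\,\frac{(v^3)_\nu}{\ii s}+O(\e^5).
\]
The coefficients of $v$ are non-negative and $\nu=(P_j,0)+(0,1-Q_j)+(0,-1)$, so
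$(v^3)_\nu\ge\ee^{-2Q_j}$. Thus the Fourier coefficient of $\pa_\e^4u(\cdot,0)$ with
index $\nu^{(j)}$ has modulus at least $12\,\ee^{-2Q_j}\,2^{Q_j^2}/Q_j$. This tends to
infinity with $j$, which is impossible for a continuous function.

\begin{thebibliography}{99}
\small

\bibitem{An} S.B. Angenent, \emph{Nonlinear analytic semiflows},
Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91--107.

\bibitem{BM} N.N. Bogoliubov, Y.A. Mitropolsky,
\emph{Asymptotic methods in the theory of non-linear oscillations},
Gordon and Breach, New York, 1961.

\bibitem{BW} D.W. Boyd, J.S.W. Wong, \emph{On nonlinear contractions},
Proc. Amer. Math. Soc. 20 (1969), 458--464.

\bibitem{CCL} R. Calleja, A. Celletti, R. de la Llave,
\emph{Construction of response functions in forced strongly dissipative systems},
Discrete Contin. Dyn. Syst. 33 (2013), 4411--4433.

\bibitem{CLW} H. Cheng, R. de la Llave, F. Wang,
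\emph{Response solutions to the quasi-periodically forced systems with degenerate
equilibrium: a simple proof of a result of W. Si and J. Si and extensions},
arXiv:1909.09915.

\bibitem{CFG} L. Corsi, R. Feola, G. Gentile,
\emph{Convergent series for quasi-periodically forced strongly dissipative systems},
Commun. Contemp. Math. 16 (2014), 1350022. Statements and numbering refer to the
preprint arXiv:1211.2125.

\bibitem{G1} G. Gentile,
\emph{Quasi-periodic motions in strongly dissipative forced systems},
Ergodic Theory Dynam. Systems 30 (2010), 1457--1469.

\bibitem{G2} G. Gentile,
\emph{Construction of quasi-periodic response solutions in forced strongly dissipative
systems}, Forum Math. 24 (2012), 791--808.

\bibitem{GV1} G. Gentile, F. Vaia,
\emph{Response solutions for forced systems with large dissipation and arbitrary
frequency vectors}, J. Math. Phys. 58 (2017), 022703.

\bibitem{GV2} G. Gentile, F. Vaia,
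\emph{Response solutions for strongly dissipative quasi-periodically forced systems with
arbitrary nonlinearities and frequencies}, arXiv:2003.03865.

\bibitem{H} J.K. Hale, \emph{Ordinary differential equations}, second edition,
Krieger, Huntington, 1980.

\bibitem{WL} F. Wang, R. de la Llave,
\emph{Response solutions to quasi-periodically forced systems, even to possibly ill-posed
PDEs, with strong dissipation and any frequency vectors}, arXiv:1907.02835.

\end{thebibliography}

\end{document}
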